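\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{assump}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Step}[2]{\par\medskip\noindent{\em Step #1. #2}\par\noindent}

\begin{document}
\title{\bf Convergence to propagating terraces from compactly supported data\\ in spatially periodic multistable equations}
\author{Claude}
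\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider invading solutions, with compactly supported initial data, of spatially periodic multistable reaction-diffusion equations in $\R^N$. Giletti and Rossi located their interfaces up to an error $o(t)$, assuming either that the platforms of the propagating terraces do not depend on the direction, or that the stable states are ordered and certain Wulff shapes are smooth. Without either assumption, we locate the interfaces up to an error $O(t^{2/3}(\ln t)^{1/3})$. We also prove that every limit profile is a travelling solution, whose velocity is the corresponding boundary point of a spreading shape. We then show that in almost every direction the solution converges to a stack of pulsating fronts, along all sequences of times. This last result requires no additional assumption in dimension $N\le2$. In higher dimension it holds if the stable states are ordered, or if the platforms do not depend on the direction. The main tool is an approximate dilation invariance of the arrival times, valid down to the scale of the period.
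\end{abstract}

\noindent\emph{Keywords.} Multistable reaction-diffusion equation; Periodic medium; Propagating terrace; Spreading shape; Convergence in profile

\smallskip
\noindent\emph{MSC 2020.} Primary: 35K57; Secondary: 35B40, 35C07.

\section{Introduction}

We study the large time behaviour of the solutions of
\begin{equation}\label{eq}
\partial_t u=\dv(A(x)\nabla u)+f(x,u),\qquad t>0,\ x\in\R^N.
\end{equation}
The matrix field $A$ is smooth, symmetric and uniformly elliptic, and $f:\R^N\times\R\to\R$ is of class $C^1$. Both are periodic in $x$, which always means $\Z^N$-periodic. A periodic steady state $p$ is linearly stable (resp.\ unstable) if the periodic principal eigenvalue of $\dv(A\nabla\,\cdot)+\partial_uf(x,p(x))$ is negative (resp.\ positive). We work in the multistable framework of Giletti and Rossi \cite{GR25}.

\begin{assump}\label{ass}
The function $0$ and a positive periodic function $\ol p$ are linearly stable steady states. Each periodic steady state between them is linearly stable or linearly unstable.
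\end{assump}

We denote by $\E$ the set of linearly stable periodic steady states $0\le p\le\ol p$, and call them the \emph{stable states}. They may cross each other. Propagation through such a family of states is described by the following objects.

\begin{defi}
A \emph{pulsating front} connecting two periodic steady states $p>r$, with direction $e\in\Sph$ and speed $c$, is an entire solution $U(x,x\cdot e-ct)$ with $U$ periodic in its first variable and $U(\cdot,-\infty)=p>U>r=U(\cdot,+\infty)$.

A \emph{propagating terrace} connecting $p$ to $r$ in the direction $e$ consists of periodic steady states $p=q_0>\dots>q_K=r$, its \emph{platforms}, and of pulsating fronts connecting $q_{k-1}$ to $q_k$ in the direction $e$, with speeds $c_1\le\dots\le c_K$.
\end{defi}

We call $u$ an \emph{invading solution} if its initial datum is compactly supported, lies between $0$ and $\ol p$, and $u(t,\cdot)\to\ol p$ locally uniformly as $t\to+\infty$. The \emph{Wulff shape} of $c:\Sph\to\R$ is
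$$W_c:=\{x\in\R^N\ |\ x\cdot e\le c(e)\text{ for all }e\in\Sph\}.$$
Two structural conditions will occur below:
\begin{itemize}
\item[(O)] the set $\E$ is totally ordered;
\item[(P)] the platforms $q_0>\dots>q_K$ of the terraces connecting $\ol p$ to $0$ are the same in all directions.
\end{itemize}
The next statement collects the results on terraces that we use.

\begin{theo}[\cite{GR20,GR25}]\label{th:GR}
Under Assumption~\ref{ass}, the set $\E$ is finite and the following hold.
\begin{enumerate}[$(i)$]
\item Two stable states $p>r$ are connected by a terrace in each direction. Its platforms are stable, and its fronts approach their limit states uniformly as $x\cdot e-c_kt\to\mp\infty$.
\item If none of its speeds vanishes, this terrace is unique up to shifts of the fronts.
\item If a terrace connecting $p\in\E$ to $0$ in the direction $e$ has $c_1>0$, then the solution with initial datum $(p-\delta)\mathbf 1_{\{x\cdot e\le0\}}$ approaches $p$ uniformly in $\{x\cdot e\le ct\}$, for any $c<c_1$. Here $\delta>0$ is small, depending only on $p$.
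\item If there is an invading solution, then all terraces connecting $\ol p$ to $0$ have positive speeds, and some invading solution has a continuous initial datum strictly below $\ol p$.
\item Assume {\rm(P)}. If $u$ is invading, $1\le k\le K$ and $\eps\in(0,1)$, then, as $t\to+\infty$, $u\ge q_{k-1}-o(1)$ uniformly in $(1-\eps)tW_{c_k}$ and $u\le q_k+o(1)$ uniformly outside $(1+\eps)tW_{c_k}$.
\end{enumerate}
\end{theo}

Existence is proved in \cite{GR20}. For the other statements, see Theorems~2.1, 2.2 and~2.5, Propositions~3.2, 3.3, 3.5 and~4.5, and Lemma~4.4 of \cite{GR25}. They are written there for the pair $(\ol p,0)$; a general pair $(p,r)$ reduces to this one by subtracting $r$.

Theorem~2.7 of \cite{GR25} is an analogue of $(v)$ under (O) together with the $C^1$ regularity of several Wulff shapes, and the general case is left open there. Both results leave aside layers of width $o(t)$. They do not say whether the fronts of a terrace actually appear inside these layers.

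Convergence to terraces is known in dimension one \cite{FM,DGM,GM}, and for homogeneous equations in $\R^N$ by the work of Du and Matano \cite{DM}. The zero number and the radial symmetry available in those settings are both lost here. For periodic bistable and combustion equations, Guo, Hamel and Rossi \cite{GHR} showed that pulsating fronts appear along \emph{some} sequences of times and points. They asked whether these are the only limits when the spreading shape is differentiable; see also the survey \cite{R26}. Our aim is to describe \emph{all} limits, for multistable equations.

\section{Statement of the main results}

From now on, Assumption~\ref{ass} is in force and $u$ is an invading solution. We set
$$\omega(r):=(2+r)^{2/3}\big(\ln(2+r)\big)^{1/3},\qquad v^{s,h}(t,x):=v(t+s,x+h)\quad(s\in\R,\ h\in\Z^N).$$

\subsection{Location of the interfaces}

Our first result needs no structural condition, and it replaces the error $o(t)$ by an algebraic one.

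\begin{theo}\label{th:shape}
There are Lipschitz continuous, positively $1$-homogeneous functions $(g_p)_{p\in\E}$ and a constant $C_*$, depending only on the equation, with the following properties. One has $g_0\equiv0$, and $g_p>0$ away from the origin if $p\neq0$. Set
$$S_p:=\{g_p\le1\},\qquad\Gamma:=\bigcup_{p\neq0}\partial S_p .$$
Then, for each $\xi\in\R^N$, the set $\{p\in\E\ |\ \xi\in S_p\}$ has a largest element $p_\xi$, and
$$\lim_{t\to+\infty}\ \sup_{\dist(x,t\Gamma)\ge C_*\omega(t)}\big|u(t,x)-p_{x/t}(x)\big|=0 .$$
\end{theo}

\subsection{Limit profiles in an arbitrary direction}

To describe $u$ near $t\Gamma$, we use a space-time version of the limit sets of \cite{GHR}. Let $\Omega(u)$ be the set of locally uniform limits of sequences $u^{t_n,h_n}$ with $t_n\to+\infty$ and $h_n\in\Z^N$. Let $\Omega_\xi(u)$ be the subset obtained when $h_n/t_n\to\xi$. These are compact sets of entire solutions, invariant under the translations $v\mapsto v^{s,h}$.

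\begin{theo}\label{th:travel}
Let $\xi\in\R^N$ and $v\in\Omega_\xi(u)\setminus\E$. Then $\xi\in\Gamma$, $\partial_tv>0$, and $v(t,\cdot)$ converges locally uniformly to stable states as $t\to\pm\infty$. Moreover, $v$ travels with velocity $\xi$, in the sense that
\begin{equation}\label{travel}
\|v^{s,h}-v\|_\infty\le C|h-s\xi|\qquad\text{for all }s\in\R,\ h\in\Z^N .
\end{equation}
Consequently $v(t,x)=V(x,x-t\xi)$, with $V$ Lipschitz continuous and periodic in its first variable.
\end{theo}

This applies also at corners of the shapes, which do occur \cite[Corollary~6.3]{GR25}, and at points where several interfaces meet.

\subsection{Convergence to the terraces}

A point $\xi\in\Gamma$ separates the inner state $p^+_\xi:=p_\xi$ from the outer state $p^-_\xi:=p_{\theta\xi}$, where $\theta>1$ is close to $1$. Thus $p_\xi^-$ is the largest $p$ with $g_p(\xi)<1$, and $p_\xi^-<p_\xi^+$. We say that $\xi$ is \emph{regular} if all the $g_p$ with $g_p(\xi)=1$ are differentiable at $\xi$, with a common gradient $P$. The outer normal is then $\nu=P/|P|$, and $\xi\cdot\nu=1/|P|$ by homogeneity.

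\begin{theo}\label{th:terrace}
Let $\xi\in\Gamma$ be regular, with outer normal $\nu$. Assume one of the following:
\begin{enumerate}[$(a)$]
\item condition {\rm(O)} holds;
\item condition {\rm(P)} holds;
\item $\xi\in\partial S_{\ol p}$;
\item $N\le2$ and $\xi$ lies outside a countable set, which depends only on the equation and is empty if $N=1$.
\end{enumerate}
Then all the speeds of the terrace connecting $p^+_\xi$ to $p^-_\xi$ in the direction $\nu$ are equal to $\xi\cdot\nu$. The set $\Omega_\xi(u)$ consists exactly of the platforms of this terrace and of the time shifts of its fronts.
\end{theo}

One can then describe the whole history of the solution at a remote location.

\begin{cor}\label{cor:main}
Assume that $N\le2$, or that {\rm(O)} or {\rm(P)} holds. For almost every $e\in\Sph$ there are stable states $\ol p=q_0>\dots>q_K=0$ and pulsating fronts $v_k(t,x)$ connecting $q_{k-1}$ to $q_k$, independent of $u$, with the following property. There are times $t_k(h)$ such that, as $h\in\Z^N$ tends to infinity with $h/|h|\to e$,
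$$\sup_{t\ge0}\Big|u(t,h+x)-\sum_{k=1}^K\big(v_k(t-t_k(h),x)-q_k(x)\big)\Big|\to0\quad\text{locally uniformly in }x .$$
Moreover $t_k(h)=g_{q_{k-1}}(h)+O(\omega(|h|))$ and $t_k(h)-t_{k+1}(h)\to+\infty$.
\end{cor}

\begin{rmk}\rm
\begin{enumerate}[$(i)$]
\item Cases $(a)$ and $(b)$ contain the settings of both spreading theorems of \cite{GR25} for compactly supported data, and no smoothness of Wulff shapes is needed. The error estimate and the convergence in profile are new even in those settings.
\item Consecutive fronts may have the same speed. The corollary shows that they still separate, so that the platform between them emerges. Fronts associated with different points of $\Gamma$ on the ray $\R_+e$ may have different directions.
\item Under (O), the shapes are convex and given by the recursion \eqref{recursion} below.
\end{enumerate}
\end{rmk}

\paragraph{Plan of the paper.}
Section~\ref{sec:prelim} introduces the arrival times $\tau_p(x)$ of the stable states. Section~\ref{sec:shape} contains the central estimate,
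$$|\tau_p((1+\eps)x)-(1+\eps)\tau_p(x)|\le C\omega(|\eps x|).$$
Its error depends only on the displacement $|\eps x|$, and not on $|x|$. With $\eps$ of order one it gives Theorem~\ref{th:shape}. With $\eps$ of order $1/|x|$ it gives Theorem~\ref{th:travel}, in Section~\ref{sec:profiles}. Theorem~\ref{th:terrace} and its corollary are proved in Section~\ref{sec:terrace}. Section~\ref{sec:discussion} lists what remains open.

Several of our tools are classical. The doubling of variables comes from the theory of viscosity solutions \cite{CL}, and our exponent matches the homogenisation rate $1/3$ of \cite{CDI}. The barriers are of Fife--McLeod type \cite{FM}; they are built on a time-increasing solution, in the spirit of \cite{Z}. The sliding method is due to \cite{BN}, and it was used in \cite{BH} to identify pulsating fronts.

\section{Preliminaries}\label{sec:prelim}

Let $B(x)$ be the closed ball of centre $x$ and radius $\sqrt N$. It contains a lattice translate of each point of $\R^N$. Let $Q_\rho(t,x):=[t-\rho,t]\times(x+[-\rho,\rho]^N)$. Entire solutions always lie between $0$ and $\ol p$, and sub and supersolutions take values in $[-1,\max\ol p+1]$.

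\subsection{Comparison tools}

We fix $\delta\in(0,1)$ small enough for Theorem~\ref{th:GR}$(iii)$ and for the next two properties. First, since $\E$ is finite and ordered steady states are strictly ordered, we may require that, for $p,r\in\E$,
\begin{equation}\label{gap}
p\le r+4\delta\ \text{ in }\R^N\quad\Longrightarrow\quad p\equiv r\ \text{ or }\ p+4\delta<r\ \text{ in }\R^N .
\end{equation}
Second, we require that there be $\sigma>0$ and smooth periodic functions $\vp_p\ge1$ with
\begin{equation}\label{phi}
\dv(A\nabla\vp_p)+\partial_uf(x,s)\vp_p\le-2\sigma\vp_p\qquad\text{whenever }|s-p(x)|\le2\delta .
\end{equation}
It suffices to take for $\vp_p$ the principal eigenfunction of a smooth potential slightly above $\partial_uf(x,p(x))$.

We also fix $C_0>0$ such that $e^{x\cdot e+C_0t}$ is a supersolution of $\partial_tz=\dv(A\nabla z)+\|\partial_uf\|_\infty z$ for all unit vectors $e$, the norm being taken over the above range of values. We set $\Theta:=C_0+2$. By comparison,
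\begin{equation}\label{tail}
u(t,x)\le Ce^{C_0t-|x|}.
\end{equation}

\begin{lem}\label{lem:mp}
There are $C,\alpha,\rho_0>0$ such that the following hold for a subsolution $v$ and a supersolution $w$.
\begin{enumerate}[$(i)$]
\item Assume that, for some $q\in\E$, one has $v\le q+\delta$ and $w\ge q-\delta$ at all points of $Q_\rho(t,x)$ where $v>w$. Then $(v-w)(t,x)\le Ce^{-\alpha\rho}\sup_{Q_\rho(t,x)}(v-w)^+$.
\item If $v,w$ are entire solutions, and the assumption of $(i)$ holds with $\rho=\rho_0$ at each point where $v>w$ (with $q$ depending on the point), then $v\le w$.
\item Let $Q=[-T,0]\times[-\Theta T,\Theta T]^N$, and let $\mathcal H$ be a closed half-space of $\R^{1+N}$ or the whole space. If $v\le w$ on $Q\cap\mathcal H\cap\{t=-T\}$ and on $Q\cap\partial\mathcal H$, then $v-w\le2Ne^{-T}\sup_Q(v-w)^+$ at the points $(0,x)\in\mathcal H$ with $|x|\le T$.
\end{enumerate}
\end{lem}

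\begin{proof}
On $\{v>w\}$, the difference $v-w$ is a subsolution of a linear equation with zero order coefficient $\partial_uf(\cdot,s)$, where $w\le s\le v$. In case $(i)$, by \eqref{phi}, the function
$$(t',y)\mapsto\vp_q(y)e^{-\alpha\rho}\Big(e^{\alpha(t-t')}+\sum_i2\cosh(\alpha(y_i-x_i))\Big)$$
is a supersolution of that equation for small $\alpha$. It is at least $1$ on the parabolic boundary of $Q_\rho(t,x)$, so the maximum principle gives $(i)$. Choosing $Ce^{-\alpha\rho_0}\le1/2$ gives $(ii)$. For $(iii)$, use the barrier $e^{C_0(t+T)-\Theta T}\sum_i2\cosh x_i$.
\end{proof}

\begin{lem}\label{lem:slide}
Let $\mathcal P$ be a set of pairs $(v,w)$ of entire solutions with $v\le w$. Assume that it is compact for locally uniform convergence and invariant under $(v,w)\mapsto(v^{s,h},w^{s,h})$. Then either $\mathcal P$ contains a pair $(v,v)$ with $v\notin\E$, or there is $s_1>0$ such that $v\le w^{s,0}$ for all $(v,w)\in\mathcal P$ and $|s|\le s_1$.
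\end{lem}

\begin{proof}
Assume that the first alternative fails. Two ordered entire solutions that touch must coincide. By compactness and invariance, there is thus $m>0$ with the following property: if $(v,w)\in\mathcal P$ and $(w-v)(t,x)\le m$, then $v$ and $w$ are within $\delta/2$ of a single stable state on $Q_{\rho_0}(t,x)$. For $|s|$ small, parabolic estimates give $\|w^{s,0}-w\|_\infty\le\min\{m,\delta/2\}$. Lemma~\ref{lem:mp}$(ii)$ then applies to $v$ and $w^{s,0}$.
\end{proof}

\subsection{A monotone solution and its arrival times}

\begin{lem}\label{lem:mono}
There is an invading solution $u_*$ with a continuous initial datum and $\partial_tu_*>0$. For any invading solution $u$ there is $\Lambda\ge1$ such that, for $t\ge\Lambda$,
\begin{gather}
u_*(t-\Lambda,\cdot)\le u(t,\cdot)\le u_*(t+\Lambda,\cdot),\label{sandwich}\\
u^{s,h}(t,\cdot)\ge u(t,\cdot)\qquad\text{whenever }h\in\Z^N,\ s\ge\Lambda(1+|h|).\label{cone}
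\end{gather}
For $u=u_*$, inequality \eqref{cone} holds for all $t\ge0$.
\end{lem}

\begin{proof}
Let $z_0<\ol p$ be the initial datum from Theorem~\ref{th:GR}$(iv)$. Its solution exceeds $z_0$ on the support of $z_0$ from some time $t_1>0$ on. Hence the solution $z$ of the Dirichlet problem in a large ball, with the same datum, satisfies $z(s,\cdot)\ge z_0$ for $s\in[t_1,2t_1]$. By iteration, $z(t+s,\cdot)\ge z(t,\cdot)$ for all $s\ge t_1$. Therefore $z$ converges to a Dirichlet steady state $\psi$ with $z_0\le\psi<\ol p$.

Extended by zero, $\psi$ is a generalised subsolution and not a solution. The solution $u_*$ starting from it is thus increasing and invading. For some $t_2$ we have $u_*(t_2,\cdot+h)\ge\psi$ whenever $h\in\Z^N$, $|h|=1$. This yields \eqref{cone} for $u_*$.

The first inequality in \eqref{sandwich} holds because $u$ eventually exceeds $\psi$. The Gaussian bounds of \cite{A} give $u(1,x)\le Ce^{-|x|^2/C}$ and $u_*(t,x)\ge c(t)e^{-C|x|^2/t}$, with $c(t)>0$ and $C$ independent of $t$. So, for a large $t$, we have $u(1,\cdot)\le u_*(t,\cdot)$ outside a ball. Since $u(1,\cdot)<\ol p$, this holds everywhere after increasing $t$, which gives the second inequality. Finally \eqref{cone} for $u$ follows from \eqref{sandwich}, with a larger $\Lambda$.
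\end{proof}

We fix $u_*$ once and for all. We say that $v$ \emph{has the plateau $p\in\E$ at $(t,x)$} if $|v(t,\cdot)-p|<\delta$ on $B(x)$. By \eqref{gap}, there is at most one such $p$.

\begin{lem}\label{lem:struct}
Each $v\in\Omega(u)$ converges locally uniformly, as $t\to\pm\infty$, to stable states $v^\pm$. Either $v\in\E$, or $v^-<v<v^+$; in the latter case we call $v$ a \emph{transition}.

Moreover, there is $L>0$ such that, for every $x$, the function $u_*$ and each element of $\Omega(u_*)$ have a plateau at $(t,x)$ for some $t$ in any time interval of length $L$.
\end{lem}

\begin{proof}
The function $v$ satisfies \eqref{cone} for all $t\in\R$. Hence the limits $v^\pm$ exist, they are periodic steady states, and $v^-\le v\le v^+$. They belong to $\Omega(u)$. We show that $\Omega(u)$ contains no linearly unstable periodic steady state $q$.

Suppose that $u_n:=u^{t_n,h_n}\to q$. Then $0<q<\ol p$, and $|h_n|\to\infty$ because $u$ is invading. As $A$ is symmetric, the linearised operator at $q$ has a positive Dirichlet principal eigenvalue $\lambda$ in a large ball $\mathcal B$ (see \cite{BHR}). Take $\eta\in(0,\min q)$ such that $\partial_uf(x,s)\ge\partial_uf(x,q(x))-\lambda/2$ for $|s-q(x)|\le\eta$.

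By \eqref{tail}, $u_n(\Lambda-t_n,\cdot)\to0$ on $\mathcal B$. So there is a last time $s_n\in[\Lambda-t_n,0]$ at which $\sup_{\mathcal B}|u_n-q|=\eta$, and $s_n\to-\infty$. Let $w$ be a limit of $u_n^{s_n,0}$ for $t\ge0$. By \eqref{cone}, $w\le q$. On $[0,\infty)\times\mathcal B$, the function $z=q-w$ satisfies
$$0\le z\le\eta,\qquad z(0,\cdot)\not\equiv0,\qquad\partial_tz\ge\dv(A\nabla z)+(\partial_uf(x,q)-\lambda/2)z .$$
Testing against the principal eigenfunction shows that $z$ grows exponentially, which is absurd.

Thus $v^\pm\in\E$, and the dichotomy follows from the strong maximum principle. If $L$ did not exist, a limit would give an element of $\Omega(u_*)$ that has no plateau at some point $x$ at any time. This contradicts its convergence to a stable state.
\end{proof}

For $p\in\E$ we define the \emph{arrival time}
$$\tau_p(x):=\min\{t\ge0\ |\ u_*(t,\cdot)\ge p-\delta\text{ on }B(x)\}.$$
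It is nondecreasing in $p$, and $\tau_0\equiv0$.

\begin{lem}\label{lem:tau}
\begin{enumerate}[$(i)$]
\item If $u_*(t,\cdot)\ge p-2\delta$ on $B(x)$, then $\tau_p(x)\le t+L$. If $p$ is comparable with every stable state, the same conclusion follows from $u_*(t,x)\ge p(x)-\delta$.
\item One has $|\tau_p(x)-\tau_p(y)|\le C(1+|x-y|)$, and $\tau_p(x)\ge|x|/C-C$ if $p\ne0$.
\item Let $t_n\to+\infty$ and $u^{t_n,h_n}\to v$. Then $t_n-\tau_p(h_n)$ tends to $+\infty$ if $p\le v^-$, and to $-\infty$ if $p\not\le v^+$. In the remaining case, $\limsup|t_n-\tau_p(h_n)|$ is bounded by a constant that depends on $u$ and $v$, but not on the sequence.
\end{enumerate}
\end{lem}

\begin{proof}
For $(i)$, let $r$ be a plateau of $u_*$ at $(t',x)$ with $t'\in[t,t+L]$. In both cases $r\ge p$, by \eqref{gap}. Statement $(ii)$ follows from \eqref{cone} and \eqref{tail}.

We turn to $(iii)$. If $p\le v^+$, pick $t$ such that $v(t,\cdot)>p-\delta$ on $B(0)$. By \eqref{sandwich}, $\tau_p(h_n)\le t_n+t+\Lambda$ for large $n$. Any $t$ is allowed when $p\le v^-$. If $p\not\le v^-$, then by \eqref{gap} we can pick $t$ such that $v(t,\cdot)<p-\delta$ somewhere in $B(0)$. Then $\tau_p(h_n)\ge t_n+t-\Lambda$ for large $n$. Any $t$ is allowed when $p\not\le v^+$.
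\end{proof}

\begin{lem}\label{lem:FM}
There are a bounded function $\Phi\ge1$ on $[1,\infty)\times\R^N$ and $c_0\in(0,\delta/\sup\Phi)$ with the following property. If $0<\gamma\le1/2$, $0\le\beta(t)\le c_0\gamma$ and $|\beta'|\le\sigma\beta$, then
$$u_*(t_0+(1\pm\gamma)t,x)\pm\beta(t)\,\Phi(t_0+(1\pm\gamma)t,x)$$
is a supersolution (sign $+$) or a subsolution (sign $-$) of \eqref{eq} wherever $t_0+(1\pm\gamma)t\ge1$.
\end{lem}

\begin{proof}
Let $\varrho\ge0$ be smooth, compactly supported and positive on $B(0)$. Set
$$d_p(t,x):=\int\varrho(y-x)\,(u_*(t,y)-p(y))^2\,dy .$$
Since $u_*$ is uniformly Lipschitz continuous for $t\ge1$, there is $\delta'>0$ such that $d_p(t,x)\le2\delta'$ forces the plateau $p$ at $(t,x)$. Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[0,\delta']$ and to $0$ on $[2\delta',\infty)$. Define $\Phi:=1+\sum_p\chi(d_p)(\vp_p-1)$. The functions $\partial_t\Phi$, $\nabla\Phi$ and $D^2\Phi$ are bounded.

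On $\{d_p<\delta'\}$ we have $\Phi=\vp_p$, and the desired inequalities follow from \eqref{phi} and $\partial_tu_*\ge0$.

On $\{\min_pd_p\ge\delta'\}$ we claim that $\partial_tu_*\ge m$ for some $m>0$. Indeed, the part of this set where $t$ is bounded is compact, by \eqref{tail}. If $\partial_tu_*\to0$ along a sequence in this set with $t\to\infty$, we obtain $v\in\Omega(u_*)\setminus\E$ such that $\partial_tv\ge0$ vanishes at a point. By the strong maximum principle $v=v^-$ at earlier times, contradicting Lemma~\ref{lem:struct}. On this set, the time change therefore contributes at least $\gamma m$ with the right sign, while the other terms are $O(\beta)$. We conclude by taking $c_0$ small.
\end{proof}

\section{The spreading shapes}\label{sec:shape}

\subsection{Approximate dilation invariance}

We compare $u_*$ at $(t,x)$ with $u_*$ near $(1+\eps)(t,x)$. Dilations do not preserve the equation. Near a contact point, however, a dilation differs from a lattice translation by a time lag proportional to $\eps$. All errors must therefore be kept proportional to $|\eps|$.

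\begin{prop}\label{prop:dil}
There are $K_0,\eps_0,T_0>0$ with the following property. Let $0<|\eps|\le\eps_0$ and $T\ge T_0$, and set
$$\mu=1+\eps,\qquad D=\ln T,\qquad R=\frac{T^2}D,\qquad\kappa=\frac{K_0D}T,\qquad\eta=\frac{|\eps|}T .$$
Then, for all $t\ge0$ and all $x,y$ with $y-x\in\Z^N$,
$$u_*(t,x)\le u_*\Big((\mu+|\eps|\kappa)t+\frac{|y-\mu x|^2}{2R}+K_0R,\ y\Big)+\eta .$$
\end{prop}

\begin{proof}
The constant $K_0\ge2$ is chosen below. We take $\eps_0=1/K_0$, and then $T_0$ large; in particular $\kappa\le1$, $\eta\le\delta$ and $R\ge4T$. The constants $C,C_1,C_2,C_3$ do not depend on $K_0$, $\eps$ or $T$.

\Step{1}{The contact point.}
Fix $0<\theta\le|\eps|/T^2$ and let
$$\Psi(t,x,y):=(\mu+|\eps|\kappa)t+\theta t^2+\frac{|y-\mu x|^2}{2R}.$$
Let $Z$ be the closed set of $(m,t,x,y)$ with $m\ge K_0R$, $t\ge0$, $y-x\in\Z^N$ and
$$u_*(\Psi(t,x,y)+m,y)+\eta\le u_*(t,x).$$
It suffices to show that $Z$ is empty, and then to let $\theta\to0$.

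At a point of $Z$ we have $u_*(t,x)\ge\eta$, so \eqref{tail} gives $|\eps x|\le C(|\eps|t+D)$. Also, \eqref{cone} forces $\Psi+m-t\le\Lambda(1+|y-\mu x|+|\eps x|)$. By Young's inequality,
$$\theta t^2+\frac{|y-\mu x|^2}{4R}+m\le C_1(|\eps|t+R).$$
We require $K_0\ge2C_1$. Then $Z$ is compact, and its points satisfy $t\ge R$ and $\theta t\le C_1|\eps|$.

Suppose that $Z\neq\emptyset$, and take $(m,t_0,x_0,y_0)\in Z$ with $m$ maximal. Set
$$v(t,x):=u_*(t_0+t,x_0+x),\qquad w(t,x):=u_*(\Psi(t_0,x_0,y_0)+m+t,\,y_0+x).$$
Both are defined for $t\ge-R$ and solve \eqref{eq} with coefficients translated by $x_0$. We translate the stable states accordingly, without changing notation. Let
$$P:=\frac{y_0-\mu x_0}R,\qquad\ell(t,x):=t-P\cdot x,\qquad\lambda:=|\eps|\kappa+2\theta t_0\in\big[\,|\eps|\kappa,\,C|\eps|\,\big].$$
The maximality of $m$ gives
\begin{equation}\label{contact}
v(0,0)=w(0,0)+\eta
\end{equation}
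and, after expanding $\Psi$, for $t\ge-t_0$ and $y-x\in\Z^N$,
\begin{equation}\label{star}
v(t,x)\le w\Big(\mu\ell(t,x)+P\cdot y+\lambda t+\theta t^2+\frac{|y-\mu x|^2}{2R},\ y\Big)+\eta .
\end{equation}
Take $(t,x)=(0,0)$ and $y\in\Z^N$ with $|y|=1$. Together with \eqref{cone}, this gives $w(0,0)\le w(P\cdot y+1+2\Lambda,0)$. Since $\partial_tw>0$, we deduce that $|P|\le C$.

For $-2T\le t\le L$ and $x,y\in[-3\Theta T,3\Theta T]^N$, inequality \eqref{star} has two consequences:
\begin{align}
v(t,x)&\le w\big(\mu\ell(t,x)+P\cdot y+C_2D,\ y\big)+\eta&&\text{if }y-x\in\Z^N,\label{far}\\
v(t,x)&\le w\big(t+\eps\ell(t,x)+|\eps|\kappa t+C_2|\eps|D,\ x\big)+\eta&&\text{if }t\le0 .\label{near}
\end{align}
Let $\gamma:=|\eps|\kappa/2$ and $\tilde w(t,x):=w((1+\gamma)t,x)$, which is a supersolution. Set
$$Q:=[-T,0]\times[-\Theta T,\Theta T]^N,\qquad Q':=2Q .$$
In $Q'$ we have $\gamma|t|\le|\eps|K_0D\le\min\{D,|\eps|T\}$. Using \eqref{near} and the boundedness of $\partial_tw$, we get
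\begin{equation}\label{rough}
\tilde w(t,x)\ge w(t-D,x),\qquad v-\tilde w\le C|\eps|T\qquad\text{in }Q'.
\end{equation}

\Step{2}{A separating hyperplane.}
The lag in \eqref{near} is favourable only where $\eps\ell$ is not too large. Other interfaces may lie outside that region, and we need to cut off their influence.

Let $M$ be the cardinality of $\E$, and let $J:=K_1D$ with $K_1\ge C_2+2$ to be chosen. For $a\in\R$, let $\E(a)$ be the set of the plateaus of $v$ at the points $(t,x)\in[-2T,L]\times[-2\Theta T,2\Theta T]^N$ with $\ell(t,x)\le a$. These sets are nondecreasing in $a$. Consider $M+1$ consecutive intervals of length $6J$, starting from $0$, on the side given by the sign of $\eps$. One of them, say $[a,a+6J]$, satisfies $\E(a)=\E(a+6J)$. With $b:=a+3J$, we have
$$\eps b>0,\qquad|a|,|b|\le6(M+1)J .$$
We require $K_0\ge12(M+1)K_1+2C_2$. In particular $|\eps a|\le J$.

Let $(t,x)\in Q'$ satisfy $|\ell(t,x)-b|\le J$. By Lemma~\ref{lem:struct}, $v$ has a plateau $p$ at $(t',x)$ for some $t'\in[t,t+L]$, and $w$ has a plateau $r$ at $(t'',x)$ for some $t''\in[t-D-L,t-D]$. Thus
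\begin{equation}\label{pr}
v(t,x)<p(x)+\delta,\qquad\tilde w(t,x)>r(x)-\delta,\qquad p\in\E(a+6J)=\E(a).
\end{equation}

We claim that $r\ge p'$ for every $p'\in\E(a)$. Let $v$ have the plateau $p'$ at a point $(t_1,x_1)$ as in the definition of $\E(a)$. Given $y\in B(x)$, pick $x'\in B(x_1)$ with $y-x'\in\Z^N$. For $T$ large,
$$\mu\ell(t_1,x')+P\cdot y+C_2D\le a+J+P\cdot x+C_2D+C\le a+2J+P\cdot x-D-L\le t''.$$
Then \eqref{far} gives $p'(y)-\delta<v(t_1,x')\le w(t'',y)+\eta<r(y)+2\delta$. The claim follows from \eqref{gap}.

Suppose in addition that $v(t,x)>\tilde w(t,x)$. Since $r\ge p$, \eqref{pr} and \eqref{gap} imply $r=p$. This state is then the largest element of $\E(a)$, so it does not depend on $(t,x)$. Hence the assumption of Lemma~\ref{lem:mp}$(i)$ holds, for $v$ and $\tilde w$, in any box contained in $Q'\cap\{|\ell-b|\le J\}$. As $P$ is bounded, each point of $Q\cap\{\ell=b\}$ has such a box with $\rho=J/C_3$. We now fix $K_1:=\max\{C_2+2,4C_3/\alpha\}$, and then $K_0$. By \eqref{rough},
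\begin{equation}\label{wall}
v-\tilde w\le CT^{-4}\,|\eps|T\le\eta/T\qquad\text{on }Q\cap\{\ell=b\}.
\end{equation}

\Step{3}{Conclusion.}
The half-space $\mathcal H:=\{\eps\ell\le\eps b\}$ contains the origin. On $Q\cap\mathcal H\cap\{t=-T\}$, the time argument of $w$ in \eqref{near} is at most
$$-T+|\eps|D\big(6(M+1)K_1-K_0+C_2\big)\le-T-\tfrac12|\eps|K_0D=-(1+\gamma)T .$$
Hence $v\le\tilde w+\eta$ there. Let $\beta(t):=\eta e^{-\sigma(t+T)}+\eta/T$. For $T$ large, $\beta\le2\eta\le c_0\gamma$ on $[-T,0]$. By Lemma~\ref{lem:FM}, $\tilde w+\beta\Phi$ is a supersolution in $Q$, where $\Phi$ is evaluated at the same point as $u_*$ in the definition of $\tilde w$. It lies above $v$ on $Q\cap\mathcal H\cap\{t=-T\}$, and also on $Q\cap\partial\mathcal H$ by \eqref{wall}. Lemma~\ref{lem:mp}$(iii)$ and \eqref{rough} yield
$$v(0,0)-w(0,0)\le C\beta(0)+C|\eps|Te^{-T}\le C\eta\big(e^{-\sigma T}+T^{-1}+T^2e^{-T}\big).$$
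For $T_0$ large, this contradicts \eqref{contact}.
\end{proof}

\begin{cor}\label{cor:dil}
For all $p\in\E$, $x\in\R^N$ and $|\eps|\le\eps_0/2$,
$$|\tau_p((1+\eps)x)-(1+\eps)\tau_p(x)|\le C\omega(|\eps x|).$$
\end{cor}

\begin{proof}
Let $0<|\eps|\le\eps_0$ and $s:=|\eps x|$. For $y\in B(\mu x)$, pick $x'\in B(x)$ with $y-x'\in\Z^N$. Then $|y-\mu x'|\le3\sqrt N$. Apply Proposition~\ref{prop:dil} to $(\tau_p(x),x',y)$ and use Lemma~\ref{lem:tau}$(i)$--$(ii)$. This gives
$$\tau_p(\mu x)-\mu\tau_p(x)\le C\Big((1+s)\frac{\ln T}T+\frac{T^2}{\ln T}\Big).$$
For $T=T_0+(2+s)^{1/3}(\ln(2+s))^{2/3}$, the right-hand side is at most $C\omega(s)$. When $|\eps|\le\eps_0/2$, the opposite bound follows by replacing $(x,\mu)$ with $(\mu x,1/\mu)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Let $\mu_0=1+\eps_0/2$. Iterating Corollary~\ref{cor:dil}, we find for all $\lambda\ge1$
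$$\Big|\frac{\tau_p(\lambda x)}\lambda-\tau_p(x)\Big|\le C\sum_{j\ge0}\mu_0^{-j}\omega(\mu_0^j|x|)\le C\omega(|x|).$$
Applied at large multiples of $x$, this shows that $\tau_p(\lambda x)/\lambda$ satisfies the Cauchy criterion as $\lambda\to\infty$. Its limit $g_p(x)$ is positively homogeneous, and
\begin{equation}\label{rate}
|\tau_p(x)-g_p(x)|\le C\omega(|x|).
\end{equation}
By Lemma~\ref{lem:tau}$(ii)$, $g_p$ is Lipschitz continuous, and $g_p(x)\ge|x|/C$ if $p\ne0$.

Given $\xi$, take $\theta>1$ smaller than all the values $g_p(\xi)$ that exceed $1$. Let $v$ be a limit of $u^{t_n,h_n}$ with $t_n=\theta n$ and $h_n=n\xi+O(1)$. Then $t_n-\tau_p(h_n)\to+\infty$ if and only if $\xi\in S_p$. By Lemma~\ref{lem:tau}$(iii)$, this is equivalent to $p\le v^-$. So $p_\xi=v^-$ exists.

Finally, let $t_n\to\infty$, $\dist(x_n,t_n\Gamma)\ge C_*\omega(t_n)$ and $h_n\in\Z^N\cap B(x_n)$. Up to a subsequence, $p_{x_n/t_n}$ is a fixed state $q$ and $u^{t_n,h_n}\to v$. Let $p\neq0$. Moving $x_n$ radially to $t_n\partial S_p$ shows that $|g_p(x_n)-t_n|\ge C_*\omega(t_n)/C$. Moreover, \eqref{rate} and the concavity and sublinearity of $\omega$ give, for large $n$,
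$$|\tau_p(h_n)-g_p(x_n)|\le C\omega(g_p(x_n))\le C\omega(t_n)+\tfrac12|g_p(x_n)-t_n| .$$
If $C_*$ is large, it follows that $t_n-\tau_p(h_n)$ tends to $+\infty$ for $p\le q$, and to $-\infty$ for all other $p$. By Lemma~\ref{lem:tau}$(iii)$, $v^+\le q\le v^-$. Hence $v\equiv q$, which proves the theorem.
\end{proof}

\section{The limit profiles}\label{sec:profiles}

If $t_n\to\infty$ and $h_n/t_n\to\xi$, then $\tau_p(h_n)/t_n\to g_p(\xi)$. Lemma~\ref{lem:tau}$(iii)$ therefore shows that a transition $v\in\Omega_\xi(u)$ satisfies $g_{v^+}(\xi)=1$, so that $\xi\in\Gamma$. It also shows that, for $\xi\in\Gamma$, the set $\Omega_\xi(u)$ contains a transition, and all its elements lie between $p^-_\xi$ and $p^+_\xi$.

\subsection{All limit profiles are travelling}

We measure the largest slopes of $\tau_p$ by
$$G_p(z):=\limsup_{\lambda\to\infty}\frac1\lambda\sup_{x\in\R^N}\big(\tau_p(x+\lambda z)-\tau_p(x)\big).$$
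This function is positively homogeneous and subadditive, hence convex. By Lemma~\ref{lem:tau}$(ii)$ and the compactness of the sphere,
\begin{equation}\label{G}
g_p(z)\le G_p(z)\le C|z|,\qquad\sup_x\big(\tau_p(x+z)-\tau_p(x)\big)\le G_p(z)+o(|z|)\quad\text{as }|z|\to\infty .
\end{equation}
Let $X\subset\Omega_\xi(u)$ be a compact, translation invariant set containing a transition. For $h\in\Z^N$, define
$$s_X(h):=\inf\{s_0\in\R\ |\ v^{s,h}\ge v\text{ for all }v\in X\text{ and }s\ge s_0\}.$$

\begin{lem}\label{lem:crit}
The number $s=s_X(h)$ is finite, and some transition $v\in X$ satisfies $v^{s,h}=v$. Let $p=v^+$, and write $v=\lim u^{t_n,h_n}$ with $h_n/t_n\to\xi$. Then
\begin{gather}
\sup_{j\in\N}\ \limsup_{n\to\infty}|\tau_p(h_n+jh)-\tau_p(h_n)-js|<\infty,\label{steps}\\
s_X(h)\le G_p(h+a\xi)-a\qquad\text{for all }a\in\R .\label{key}
\end{gather}
\end{lem}

\begin{proof}
We have $s<+\infty$ by \eqref{cone}, and $s>-\infty$ because $X$ contains a transition. Apply Lemma~\ref{lem:slide} to the pairs $(v,v^{s,h})$, $v\in X$. Its second alternative contradicts the definition of $s$, so the first one provides $v$.

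For each $j$, the sequence $u^{t_n+js,\,h_n+jh}$ also converges to $v$. Thus \eqref{steps} follows from Lemma~\ref{lem:tau}$(iii)$. Next, apply Corollary~\ref{cor:dil} with $x=h_n$ and $\eps=-ja/t_n$. Since $\tau_p(h_n)/t_n\to1$, we get
$$\limsup_{n\to\infty}|\tau_p(h_n-ja\xi)-\tau_p(h_n)+ja|\le C\omega(j|a\xi|)=o(j).$$
Together with \eqref{steps}, this gives $\sup_x\big(\tau_p(x+j(h+a\xi))-\tau_p(x)\big)\ge j(s+a)-o(j)$. Dividing by $j$ yields \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:travel}]
By Lemma~\ref{lem:struct}, $v$ is a transition, so $\xi\in\Gamma$. Take $X=\Omega_\xi(u)$. A transition is not periodic in time, hence $s_X(0)=0$. Thus $\partial_tv\ge0$, and the strong maximum principle makes this strict. By \eqref{key} and \eqref{G}, we have $s_X(h)\le s+C|h-s\xi|$ for all $s$ and $h$. Using this also for $(-s,-h)$, we obtain
\begin{equation}\label{twosided}
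v^{s-C|h-s\xi|,\,h}\le v\le v^{s+C|h-s\xi|,\,h}.
\end{equation}
This implies \eqref{travel}, because $\partial_tv$ is bounded. As $\nabla v$ is bounded too, $v(t,x)$ is a Lipschitz continuous function of $(x\bmod\Z^N,\,x-t\xi)$. Any Lipschitz extension to $(\R^N/\Z^N)\times\R^N$ provides $V$.
\end{proof}

\subsection{From planar transitions to terraces}

We say that a transition $v$ is \emph{planar with slowness $P\in\R^N$} if $v^{P\cdot h,h}=v$ for all $h\in\Z^N$. If such a $v$ belongs to $\Omega_\xi(u)$, then \eqref{twosided} gives $|P\cdot h-s|\le C|h-s\xi|$. Taking $h=s\xi+O(1)$ and $s\to\infty$, we find
\begin{equation}\label{Pxi}
P\cdot\xi=1 .
\end{equation}
Then $v$ is a pulsating front with direction $P/|P|$ and speed $1/|P|$; its profile is $U(x,z)=v(P\cdot x-|P|z,x)$. Conversely, a pulsating front with direction $e$ and speed $c>0$ has the above invariance with $P=e/c$.

\begin{lem}\label{lem:reduce}
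Let $\xi\in\Gamma$ be regular with gradient $P$, and let $X$ be as above. If $s_X(h)\le P\cdot h$ for all $h\in\Z^N$, then all transitions in $X$ are planar with slowness $P$. If this holds for $X=\Omega_\xi(u)$, then the conclusion of Theorem~\ref{th:terrace} holds.
\end{lem}

\begin{proof}
The first statement follows by using both $h$ and $-h$.

For the second, consider any $h_n\in\Z^N$ with $|h_n|\to\infty$ and $h_n/|h_n|\to\xi/|\xi|$. Set $q_0:=p^+_\xi$. Given $q_{k-1}$ with $p_\xi^-<q_{k-1}\le p_\xi^+$, we have $g_{q_{k-1}}(\xi)=1$. Put $t^k_n:=\tau_{q_{k-1}}(h_n)$, and extract a limit $v_k\in\Omega_\xi(u)$ of $u^{t_n^k,h_n}$. By Lemma~\ref{lem:tau}$(iii)$, $v_k$ is a transition and $v_k^+\ge q_{k-1}$. We set $q_k:=v_k^-$.

In fact $v_k^+=q_{k-1}$. This is clear for $k=1$. For $k\ge2$, Lemma~\ref{lem:tau}$(iii)$ gives $t_n^{k-1}-t_n^k\to+\infty$, so that $v_k\le v_{k-1}^-=q_{k-1}$ by \eqref{cone}.

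The process stops with $q_K=p^-_\xi$. The fronts $v_k$ all have direction $\nu$ and speed $\xi\cdot\nu>0$. They therefore form a terrace, which is the unique one by Theorem~\ref{th:GR}$(ii)$. Its platforms and the time shifts of its fronts belong to $\Omega_\xi(u)$.

Conversely, let $v=\lim u^{t_n,h_n}\in\Omega_\xi(u)$, and perform the construction with these $h_n$. If some $t_n-t_n^k$ has a bounded subsequence, then $v$ is a time shift of $v_k$. Otherwise \eqref{cone} and the bounds $p_\xi^-\le v\le p_\xi^+$ show that $v$ is one of the $q_k$.
\end{proof}

\section{Convergence to the terraces}\label{sec:terrace}

\subsection{The cases where the shapes are convex}

For $p\in\E\setminus\{0\}$ and $e\in\Sph$, fix a terrace connecting $p$ to $0$ in the direction $e$, and let $c^p(e)$ be the speed of its uppermost front. Let $H_p(e):=\max_{x\in S_p}x\cdot e>0$.

\begin{lem}\label{lem:G}
Let $p\in\E\setminus\{0\}$.
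\begin{enumerate}[$(i)$]
\item If $G_p$ is differentiable at $z\neq0$ with gradient $P$, then $|P|\,c^p(P/|P|)\le1$.
\item If $q\in\E$ is comparable with every stable state and $q>p$, then $G_p\le G_q$.
\item If $c>0$ exceeds $c^p(e)$ and all the $H_r(e)$ with $r\not\le p$, then $H_p(e)\le c$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ Note that $P\cdot z=G_p(z)>0$. Let $e=P/|P|$, and suppose that $1/|P|<c<c^p(e)$. Take $\lambda_n\to\infty$, $x_n$ and $y_n=x_n+\lambda_nz$ such that $\tau_p(y_n)-\tau_p(x_n)=\lambda_nG_p(z)+o(\lambda_n)$. Let $T_n=\theta\lambda_n$ with $\theta>0$ small, and let $k_n\in\Z^N\cap B(y_n-cT_ne)$.

Consider $y\in y_n+[-\Theta T_n,\Theta T_n]^N$ with $(y-k_n)\cdot e\le0$. Then $P\cdot(y-y_n)\le-c|P|T_n+C$, where $c|P|>1$. By \eqref{G} and the differentiability at $z$, for $\theta$ small and then $n$ large,
$$\tau_p(y)-\tau_p(y_n)\le\lambda_n\Big(G_p\Big(z+\frac{y-y_n}{\lambda_n}\Big)-G_p(z)\Big)+o(\lambda_n)\le-T_n-1 .$$
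So, at the positive time $\tau_p(y_n)-T_n-1$, we have $u_*\ge(p-\delta)\mathbf 1_{\{(y-k_n)\cdot e\le0\}}$ in this cube. Theorem~\ref{th:GR}$(iii)$ and Lemma~\ref{lem:mp}$(iii)$ give $u_*(\tau_p(y_n)-1,\cdot)\ge p-o(1)$ on $B(y_n)$. This contradicts the definition of $\tau_p(y_n)$.

$(ii)$ For $h\in\Z^N$, let $s:=\sup_x(\tau_q(x+h)-\tau_q(x))+C$, with $C$ large and independent of $h$. If $u_*(t,x)\ge q(x)-\delta$, then $\tau_q(x)\le t+L$ by Lemma~\ref{lem:tau}$(i)$. If $t=0$ and $u_*(0,x)>0$, then $\tau_q(x)\le C$. In both cases $u_*^{s,h}(t,x)\ge q(x)-\delta$. The comparison principle in $\{u_*<q-\delta\}$ now gives $u_*^{s,h}\ge\min\{u_*,q-\delta\}$ everywhere. Hence $\tau_p(x+h)\le\tau_p(x)+s$ for all $x$, which proves $(ii)$.

$(iii)$ If $t_n\to\infty$ and $h_n\cdot e\ge ct_n-\sqrt N$, then $t_n-\tau_r(h_n)\to-\infty$ for all $r\not\le p$, by \eqref{rate}. Lemma~\ref{lem:tau}$(iii)$ thus gives $u_*\le p+o(1)$ in $\{x\cdot e\ge ct\}$. Fix $\gamma\in(0,1/2]$ and $\beta=c_0\gamma$, and consider the subsolution $z(t,x):=(u_*-\beta\Phi)((1-\gamma)t,x)$. For some $t_0\ge2$,
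$$z\le p-\beta/2\ \text{ in }\{t\ge t_0,\ x\cdot e\ge ct\},\qquad z(t_0,\cdot)\le0\ \text{ outside a ball}.$$

Let $V$ be the uppermost front of the chosen terrace; it connects $p$ to a stable state $p'<p$. Given $t_1>t_0$, choose $k\in\Z^N$ with $k\cdot e+c^p(e)t_1\in[ct_1+b,ct_1+b+1]$. Then $k\cdot e+c^p(e)t\ge ct+b$ for all $t\le t_1$. If $b$ is large, independently of $t_1$, we thus have $z\le V^{0,-k}$ on the parabolic boundary of $\{t_0\le t\le t_1,\ x\cdot e\ge ct\}$, and so in the whole set.

It follows that $u_*((1-\gamma)t_1,x)\le p'(x)+2\delta<p(x)-\delta$ for $x\cdot e\ge ct_1+b'$, with $b'$ independent of $t_1$. Therefore $g_p(x)\ge(1-\gamma)\,x\cdot e/c$. We conclude by letting $\gamma\to0$.
\end{proof}

Assume (P) for a moment. Comparing Theorem~\ref{th:GR}$(v)$ with Theorem~\ref{th:shape} shows that $S_p=W_{c_{k+1}}$ for $p\neq0$, where $k$ is the largest index with $q_k\ge p$. In particular $p_\xi^+$ is always a platform. Moreover $c^{q_k}=c_{k+1}$, by the uniqueness of terraces with positive speeds.

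\begin{prop}\label{prop:Gg}
One has $G_{\ol p}=g_{\ol p}$ and $S_{\ol p}=W_{c^{\ol p}}$. Under {\rm(P)}, $G_{q_k}=g_{q_k}$ for $k<K$. Under {\rm(O)}, writing $\E=\{p_0>p_1>\cdots\}$, one has $G_{p_k}=g_{p_k}$ for all $k$, and
\begin{equation}\label{recursion}
S_{p_k}=\bigcap_{e\in\Sph}\big\{x\ |\ x\cdot e\le\max\{c^{p_k}(e),H_{p_{k-1}}(e)\}\big\}\qquad\text{for }k\ge1,\ p_k\neq0 .
\end{equation}
\end{prop}

\begin{proof}
The convex homogeneous function $G_p$ is the supremum of the linear forms given by its gradients. Suppose that a set $W\supset S_p$ satisfies $P\cdot x\le1$ for all $x\in W$ and all gradients $P$ of $G_p$. Then $W\subset\{G_p\le1\}\subset S_p$, whence $G_p=g_p$ and $S_p=W$.

By Lemma~\ref{lem:G}$(i)$, the condition on the gradients holds for $W=W_{c^p}$. This set contains $S_p$ if $p=\ol p$, by Lemma~\ref{lem:G}$(iii)$. It also does if (P) holds and $p=q_k$, as observed above.

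Under (O) we argue by induction on $k$, with $W$ equal to the right-hand side of \eqref{recursion}. It contains $S_{p_k}$ by Lemma~\ref{lem:G}$(iii)$. Let $P$ be a gradient of $G_{p_k}$. By Lemma~\ref{lem:G}$(ii)$ and the induction hypothesis, $P\cdot x\le G_{p_k}(x)\le g_{p_{k-1}}(x)$ for all $x$. Hence $|P|H_{p_{k-1}}(P/|P|)\le1$. Together with Lemma~\ref{lem:G}$(i)$, this gives $P\cdot x\le1$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:terrace} in cases $(a)$, $(b)$ and $(c)$]
Let $X\subset\Omega_\xi(u)$ be compact and invariant, containing a transition. Assume that
\begin{equation}\label{good}
\text{for each transition $v\in X$, there is $q\in\E$ with $g_q(\xi)=1$ and $G_{v^+}\le g_q$.}
\end{equation}
For such a $q$, we have $g_q(h+a\xi)-a\to P\cdot h$ as $a\to+\infty$. Then \eqref{key} gives $s_X(h)\le P\cdot h$, and Lemma~\ref{lem:reduce} applies.

In case $(a)$, condition \eqref{good} holds for $X=\Omega_\xi(u)$ with $q=v^+$, by Proposition~\ref{prop:Gg}. In case $(c)$ it holds with $q=\ol p$, using also Lemma~\ref{lem:G}$(ii)$. In case $(b)$ it holds with $q=v^+$, provided that each stable state in $\Omega_\xi(u)$ is one of the platforms $q_k$ of (P). Suppose that this fails, and let $r=\lim u^{t_n,h_n}$, with $h_n/t_n\to\xi$, be maximal among the exceptions. Then $p_\xi^-\le r<p^+_\xi$.

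\Step{1}{A planar front with lower state $r$.}
Let $t_n':=\min\{\tau_p(h_n)\ |\ p\not\le r\}$. We have $t'_n-t_n\to+\infty$ and $t'_n\le\tau_{p_\xi^+}(h_n)=t_n+o(t_n)$. By Lemma~\ref{lem:tau}$(iii)$, any limit $v$ of $u^{t'_n,h_n}$ is a transition in $\Omega_\xi(u)$ with $v^-=r$. Let $X$ be the closure of its translates. The upper states of the transitions in $X$ lie strictly above $r$, so they are platforms. Thus \eqref{good} holds for $X$, and $v$ is planar with slowness $P$. Write $v^+=q_k$.

\Step{2}{Comparison with the terrace.}
Let $j>k$ be the first index with $q_j\le r$. Since $q_{j-1}\le p_\xi^+$ and $q_{j-1}\not\le p^-_\xi$, we have $g_{q_{j-1}}(\xi)=1$. So $\xi\in W_{c_j}$, which gives $c_j(\nu)\ge\xi\cdot\nu=1/|P|$. Lemma~\ref{lem:G}$(i)$ gives the reverse inequality. Hence the $j$-th front $V$ of the terrace in the direction $\nu$ has the same slowness $P$ as $v$.

If $s$ is large, then on each box $Q_{\rho_0}(t,x)$ we have $V\le q_j+\delta$ or $v^{s,0}\ge q_k-\delta$. Since $v\ge q_j$ and $V\le q_k$, Lemma~\ref{lem:mp}$(ii)$ gives $V\le v^{s,0}$. This inequality fails for very negative $s$, because $q_{j-1}\not\le r$. Take the least admissible $s$. The closure of the translates of $(V,v^{s,0})$ consists of its time shifts and of the pairs $(q_j,r)$ and $(q_{j-1},q_k)$. Lemma~\ref{lem:slide} then forces $V=v^{s,0}$. So $r=q_j$, a contradiction.
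\end{proof}

\subsection{The general case in dimension two}

Without (O) or (P), we do not know that the shapes are convex. Convexity is replaced by the following alternative, which is valid in any dimension.

\begin{lem}\label{lem:alt}
Let $\xi\in\Gamma$ be regular with gradient $P$, let $X=\Omega_\xi(u)$ and let $\rho>0$. Then either $s_X(h)\le P\cdot h+\rho|h|$ for all $h\in\Z^N$, or $\Omega_\xi(u_*)$ contains a planar transition whose slowness $P'$ satisfies $|P'-P|=\rho$.
\end{lem}

\begin{proof}
Let $\psi(z):=P\cdot z+\rho|z|$, and suppose that $s_X(h)>\psi(h)$ for some $h$. Let $(t_n,h_n)$ be given by Lemma~\ref{lem:crit}, and let $I:=\{p\in\E\ |\ g_p(\xi)=1\}$.

\Step{1}{Doubling the variables.}
Choose $R_n=o(t_n)$ with $|h_n-t_n\xi|+\omega(t_n)=o(R_n)$. By \eqref{rate} and the regularity of $\xi$, there are positive $\eps_n\to0$ such that
$$|\tau_p(x)-P\cdot x|\le\eps_n^2R_n\qquad\text{for }p\in I,\ |x-h_n|\le R_n .$$
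We maximise
$$F_n(p,x,y):=\tau_p(y)-\tau_p(x)-\psi(y-x)-\eps_n|x-h_n|$$
over $p\in I$ and lattice points $x,y$ within distance $R_n$ of $h_n$. By \eqref{steps}, the maximum tends to $+\infty$. Let $(p,x_n,y_n)$ be a maximiser, with $p$ fixed along a subsequence. Then $|y_n-x_n|\to\infty$, by Lemma~\ref{lem:tau}$(ii)$. Since
$$F_n\le2\eps_n^2R_n-\rho|y-x|-\eps_n|x-h_n|,$$
both $x_n$ and $y_n$ are within $o(R_n)$ of $h_n$. Up to a subsequence, $\nabla\psi(y_n-x_n)\to P'$, with $|P'-P|=\rho$. For fixed $q\in I$ and $k,k'\in\Z^N$, comparison with the triple $(q,x_n+k+k',y_n+k')$ gives
\begin{equation}\label{double}
\tau_q(y_n+k')-\tau_p(y_n)\le\tau_q(x_n+k+k')-\tau_p(x_n)-P'\cdot k+o(1).
\end{equation}
Let $v,w\in\Omega_\xi(u_*)$ be limits of the translates of $u_*$ by $(\tau_p(x_n),x_n)$ and $(\tau_p(y_n),y_n)$ respectively.

\Step{2}{An exact ordering.}
We claim that, for $s$ large,
\begin{equation}\label{order}
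v^{P'\cdot k,k}\le w^{s,0}\qquad\text{for all }k\in\Z^N .
\end{equation}
Fix $k$ and $(t,x)$, and pick $k'\in\Z^N\cap B(x)$. By Lemma~\ref{lem:struct}, the function $v^{P'\cdot k,k}$ has a plateau $q$ at $(t',k')$ for some $t'\in[t+C,t+C+L]$. Here $C$ is chosen, independently of $k,t,x$, so that \eqref{cone} gives $v^{P'\cdot k,k}\le q+\delta$ on $Q_{\rho_0}(t,x)$.

For large $n$, we then have $\tau_q(x_n+k+k')\le\tau_p(x_n)+P'\cdot k+t'$. In particular $g_q(\xi)\le1$. If $g_q(\xi)<1$, then $w\ge q$. If $q\in I$, then \eqref{double} gives $w(t',\cdot)\ge q-\delta$ on $B(k')$. In both cases \eqref{cone} yields $w^{s,0}\ge q-\delta$ on $Q_{\rho_0}(t,x)$, for $s$ large independently of $k,t,x$. Lemma~\ref{lem:mp}$(ii)$ proves the claim.

\Step{3}{Conclusion.}
Since $p\le v^+$ and $p\not\le w^-$, inequality \eqref{order} fails for very negative $s$. Take the least admissible $s$. Let $\mathcal P$ be the closure of the set of simultaneous translates of the pairs $(v^{P'\cdot k,k},w^{s,0})$, $k\in\Z^N$. By Lemma~\ref{lem:slide}, $\mathcal P$ contains a pair $(z,z)$, where $z\in\Omega_\xi(u_*)$ is a transition. By construction, $\mathcal P$ also contains $(z^{P'\cdot k,k},z)$ for each $k$. Hence $z^{P'\cdot k,k}\le z$. Using both $k$ and $-k$, we see that $z$ is planar with slowness $P'$.
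\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:terrace} in case $(d)$]
If $N=1$, then $P=1/\xi$, and \eqref{key} with $a=-h/\xi$ gives $s_X(h)\le Ph$ for $X=\Omega_\xi(u)$. So Lemma~\ref{lem:reduce} applies.

Let $N=2$. For stable states $p>r$, let $\Sigma_{p,r}$ be the set of the slownesses of the planar transitions $v\in\Omega(u_*)$ with $v^+=p$ and $v^-=r$. It is a countable union of compact sets. Indeed, for each $j\in\N$ we get a compact subset by requiring that the slowness have norm at most $j$, and that $v(-j,\cdot)\le r+\delta$ and $v(j,\cdot)\ge p-\delta$ on $B(0)$. A single front is a terrace, so by Theorem~\ref{th:GR}$(ii)$ the set $\Sigma_{p,r}$ meets each open ray from the origin at most once.

For $\xi\ne0$, let $L_\xi$ be the line $\{P'\ |\ P'\cdot\xi=1\}$. The radial projections of the sets $\Sigma_{p,r}\cap L_\xi$ on the unit circle are Borel sets. For two distinct values of $\xi$ they share at most one point. Hence only countably many of them have positive length. Outside a countable set of $\xi$, the union of all the $\Sigma_{p,r}$ therefore meets $L_\xi$ in a set of zero length.

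Let such a $\xi$ be regular. Then $P\in L_\xi$, and there are arbitrarily small $\rho>0$ such that neither of the two points of $L_\xi$ at distance $\rho$ from $P$ lies in any $\Sigma_{p,r}$. By \eqref{Pxi}, this excludes the second alternative of Lemma~\ref{lem:alt}. Letting $\rho\to0$ in the first one, we conclude by Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{The history of the solution along a ray}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Lipschitz functions are differentiable almost everywhere, and the gradients of two of them agree almost everywhere on the set where they coincide. By homogeneity, for almost every $e$ the finitely many points of $\Gamma\cap\R_+e$ are regular. After discarding countably many directions if $N=2$, Theorem~\ref{th:terrace} applies at all these points. The outer state at each point is the inner state at the next one. So the associated terraces join into fronts $v_1,\dots,v_K$ leading from $\ol p$ to $0$.

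Let $t_k(h)$ be the first time at which $u(t,h)=v_k(0,0)$. Let $|h_n|\to\infty$ with $h_n/|h_n|\to e$. By the proof of Lemma~\ref{lem:reduce}, along a subsequence the translates of $u$ by $(\tau_{q_{k-1}}(h_n),h_n)$ converge to a time shift of $v_k$. The gaps between these times diverge, by Lemma~\ref{lem:tau}$(iii)$. By \eqref{cone} and \eqref{tail}, $t_k(h_n)-\tau_{q_{k-1}}(h_n)$ is bounded. Since $\partial_tv_k>0$, it follows that $u^{t_k(h_n),h_n}\to v_k$.

At times $t\ge\Lambda$ far from all the $t_k(h_n)$, inequality \eqref{cone} traps $u(t,h_n+\cdot)$ near the corresponding platform, locally in space. For $t\le\Lambda$ it tends to $0$, by \eqref{tail}. This proves the convergence, uniformly in time. The estimate on $t_k(h)$ follows from \eqref{rate}.
\end{proof}

\section{Discussion about our assumptions}\label{sec:discussion}

Theorems~\ref{th:shape} and~\ref{th:travel} hold under Assumption~\ref{ass} alone, and so does Corollary~\ref{cor:main} when $N\le2$. We have not proved the corollary when $N\ge3$ and both (O) and (P) fail. In that situation the limit profiles at a regular point $\xi\notin\partial S_{\ol p}$ travel with velocity $\xi$, but we cannot exclude that some are curved or tilted. Lemma~\ref{lem:alt} identifies the obstruction. If the conclusion of Theorem~\ref{th:terrace} fails at $\xi$, then slownesses of pulsating fronts meet every small sphere around $P$ in the hyperplane $\{P'\cdot\xi=1\}$. This is exceptional in the plane, but we see no reason for it to be so in higher dimension.

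We also do not claim that the exponent $2/3$ is optimal. It comes from balancing the terms $\kappa t$ and $R$ in Proposition~\ref{prop:dil}. The analogy with the vanishing viscosity limit \cite{CL} suggests that $1/2$ may be the right value.

\end{document}
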